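\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbf P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Rogue wave patterns of the coupled Fokas--Lenells equations, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rogue waves of the coupled Fokas--Lenells equations at a branch point of multiplicity three, when the order $N$ and an internal parameter $\chi^{[m]}$ may both be large. Two thresholds appear. If $|\chi^{[m]}|\gg N$, then near every point the solution is close, up to constant phases, to a rogue wave whose order is bounded in terms of $m$ alone. If $|\chi^{[m]}|\gg N^{m+1}$, the pattern predicted by the Okamoto polynomial hierarchies holds uniformly in $N$. Neither threshold can be lowered. The roots of the hierarchies are not assumed to be simple.
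\end{abstract}

\maketitle

\section{Introduction}

Integrable equations provide exact models of rogue waves. One such model for ultrashort optical pulses is the Fokas--Lenells equation \cite{Fokas,Lenells}. We consider its two-component version, the coupled Fokas--Lenells (CFL) equations
\begin{equation}\label{CFL}
\begin{split}
u_{1,xt}+u_1+\ii\left(|u_1|^2+\tfrac12|u_2|^2\right)u_{1,x}+\tfrac{\ii}{2}u_1\bar u_2u_{2,x}&=0,\\
u_{2,xt}+u_2+\ii\left(|u_2|^2+\tfrac12|u_1|^2\right)u_{2,x}+\tfrac{\ii}{2}u_2\bar u_1u_{1,x}&=0.
\end{split}
\end{equation}
Their rogue waves were constructed by Darboux transformations in \cite{Ye,LS}.

A high-order rogue wave contains free internal parameters. When one of them is large, the wave breaks up along the roots of a special polynomial. Yang and Yang established this for the nonlinear Schr\"odinger (NLS) equation in \cite{YY1}, and found the Okamoto polynomial hierarchies in the Manakov and three-wave systems in \cite{YY2}. More components, several large parameters and generalized Okamoto polynomials are treated in \cite{ZHFW,LL,CWWZ}. For \eqref{CFL}, Ling and Su \cite{LS} showed that as $\chi^{[m]}\to\infty$, the rogue wave of order $N$ separates into first-order waves at the nonzero roots of a polynomial $W_N^{[k,m]}$ and one lower-order wave at the origin. They assume that these roots are simple. This holds for $m=2$ \cite{FOU} and, by work of Wu and Zhang \cite{WZ}, when $m$ exceeds about $3N/2$.

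All of these pattern theorems keep $N$ fixed. They do not say how large the parameter must be in order to separate about $N^2$ waves. Large-order asymptotics are available for the fundamental NLS rogue waves \cite{BLM,BM}, which have no large parameter, and for related special polynomials \cite{BBB,BuM}. We know of no published pattern theorem for these solutions that is uniform in the order.

The contribution of this work is such a theorem, with the optimal dependence on $N$.
\begin{enumerate}
\item If $|\chi^{[m]}|\gg N$, then near every point the solution is close, up to constant phases, to a rogue wave of order at most $m-1$ (Theorem \ref{split}). For $m=2$ this is a first-order wave or the plane wave. The statement fails when the parameters are $O(N)$ (Proposition \ref{optimal}).
\item If $|\chi^{[m]}|\gg N^{m+1}$, the solution is close to the background away from the roots, to a first-order wave near each isolated simple root, and to the inner wave near the origin (Theorem \ref{pattern}). For $m=2$ this describes the whole plane. The statement fails when $\chi^{[m]}=o(N^{m+1})$.
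\end{enumerate}
We also obtain bounds, uniform in $N$, for the size and clustering of the roots (Proposition \ref{roots}). Our constants come from compactness and are not explicit. For fixed $N$, the result of \cite{LS} also gives a rate of convergence, which we do not attempt to make uniform.

We encode the solution in a space of functions, following Segal and Wilson \cite{SW}. This space is preserved by a first-order operator of Kac--Schwarz type \cite{KS}. In a unitary frame, Bernstein's inequality bounds the derivative term of that operator by $O(N)$. The multiplicative term therefore dominates once $|\chi^{[m]}|\gg N$, and this forces the order of every local limit to be bounded.

Section \ref{pre} introduces the polynomials and the function spaces. Section \ref{sol} recalls the rogue waves and characterizes them by a boundary value problem. Section \ref{pat} proves the pattern theorems.

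\section{Preliminaries}\label{pre}

Most proofs argue along a sequence of data. We omit the index of the sequence and pass to subsequences freely. The symbols $o$ and $O$ refer to the sequence, and convergence of functions is locally uniform.

\subsection{Okamoto polynomial hierarchies}
Fix $m\ge2$, not a multiple of $3$, and let $\sum_jp_j^{[m]}(\zeta)\epsilon^j=\exp(\zeta\epsilon+\epsilon^m)$. For $N_1,N_2\ge0$ put
\[
I(N_1,N_2)=\{2,5,\dots,3N_1-1\}\cup\{1,4,\dots,3N_2-2\},\qquad \nu(I)=\sum_{j\in I}j-\binom{\#I}{2}.
\]
We call $\nu(I)$ the \emph{weight} of $I$. Let $I=I(N,0)$ if $k=0$, and $I=I(0,N)$ if $k=1$. The polynomial $W_N^{[k,m]}(\zeta)$ of \cite{YY2,LS} is the monic multiple of $\det(p^{[m]}_{j-l}(\zeta))_{j\in I,\,0\le l<N}$. Its degree is $\nu(I)=N(N+1-k)$.

Suppose that $\mathbb Z_{\ge0}\setminus I'$ contains $0$ and is stable under adding $3$ and adding $m'$, where $3\nmid m'$. Then $I'=I(N_1,N_2)$ for some $N_1,N_2$, and
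\begin{equation}\label{core}
N_1+N_2\le m'-1,\qquad \nu(I')\le (m'^2-1)/3 .
\end{equation}
The first bound counts the gaps of the semigroup generated by $3$ and $m'$. The second holds because $I'$ is the set of first-column hook lengths of a simultaneous $(3,m')$-core, and an $(s,t)$-core with $s,t$ coprime has size at most $(s^2-1)(t^2-1)/24$ \cite{OS}.

\subsection{Modules, frames and tau functions}
Let $\cO$ be the space of functions holomorphic in a disc about $\xi=0$. Write $\cD=\xi\,d/d\xi$, $\omega=\ee^{2\pi\ii/3}$ and $f^\sharp(\xi)=\overline{f(1/\bar\xi)}$. A \emph{unit} is a function in $\cO$ with $f(0)\ne0$.

A \emph{module} is a subspace $\cW\subset\cO$ of finite codimension $N$ that contains $\xi^{3N}\cO$ and is stable under multiplication by $\xi^3$. It is defined by conditions on finitely many Taylor coefficients, so the size of the disc does not matter. Its \emph{gap set} consists of the $N$ orders of vanishing that do not occur in $\cW$. The main example is
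\begin{equation}\label{module}
\cW(I,\vartheta)=\{f:\ \ell_j(f)=0\text{ for }j\in I\},\qquad \ell_j(f)=[\xi^j]\,f\ee^{\vartheta}.
\end{equation}
It is stable under $\cD+\cD\vartheta$, since $\cD$ preserves the vanishing of a Taylor coefficient.

For a row $P=(P_0,P_1,P_2)$ of functions holomorphic in an annulus about $0$, let $\bP$ be the matrix with rows $P(\xi),P(\omega\xi),P(\omega^2\xi)$. We call $P$ a \emph{frame} if $\bP$ is invertible throughout the annulus. Then $\langle P\rangle$ denotes the set of functions $P(\xi)h(\xi^3)$, where the column $h(\xi^3)$ is holomorphic in the disc bounded by the outer circle. If $\langle P\rangle=\cW$, we say that $P$ is a frame of $\cW$.

\begin{prop}\label{unitary}
A module of codimension $N$ has a frame $P$ of polynomials of degree at most $3N+2$ such that $\bP$ is unitary on $|\xi|=1$. It is unique up to a constant unitary matrix. The determinant $\det\bP$ is a multiple of $\xi^{3N+3}$, and
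\[
|\xi|^{3N+2}\le|P(\xi)|\le1\quad(|\xi|\le1),\qquad \|\cD\bP\|\le3N+2\quad(|\xi|=1).
\]
\end{prop}
\begin{proof}
We use the Beurling--Lax construction \cite[Chapter 8]{PS}. In the Hardy space of the unit disc, take an orthonormal basis of $\cW\ominus\xi^3\cW$ and divide it by $\sqrt3$. These three functions are orthogonal to $\xi^{3N+3}\cO$, so they are polynomials of the stated degree. Their multiples by powers of $\xi^3$ form an orthogonal basis of $\cW$, which means that $\bP$ is unitary on the circle.

The polynomial $\det\bP$ has modulus one on the circle, so it is a monomial. Its degree is the sum of the least orders of vanishing in the three classes modulo $3$, which is $3N+3$. The maximum principle for the polynomials $\bP$ and $\xi^{3N+2}\bP^{-1}$ bounds $|P|$. The last estimate is Bernstein's inequality.
\end{proof}

Suppose that $\cW$ is cut out by $N$ independent functionals $\ell_j$. Its \emph{tau function}, defined up to a constant, is
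\[
\tau_\cW(q)=\det\bigl(\ell_j(\xi^l\ee^{q})\bigr)_{j,\ 0\le l<N},\qquad q=\sum_{j\ge1}q_j\xi^j .
\]
The polynomial $s\mapsto\tau_\cW(s\xi)$ is a Wronskian, and its degree is the weight of the gap set. If $s_0<s_1<\cdots$ are the degrees of the polynomials in $\cW$, then
\begin{equation}\label{ord}
\operatorname{ord}\cW:=\operatorname{ord}_{s=0}\tau_\cW(s\xi)=\sum_{l\ge0}(N+l-s_l).
\end{equation}

Let $\phi=\sum_{j\ge1}\phi_j\xi^{-j}$ be holomorphic in $|\xi|>r$. We say that modules $\cW$ of codimension $N$ \emph{converge with twist $\phi$} to a module $\cV$ of codimension $c$ if there are frames $P$ of $\cW$ and $v$ of $\cV$ with
\[
\xi^{c-N}\ee^{-\phi}P\to v\qquad\text{on } r<|\xi|<2r .
\]
Here $\cW$, $N$, $\phi$ and $P$ vary along the sequence, and $\phi$ need not be bounded.

\begin{prop}\label{tau}
Suppose that $\cW$ converges to $\cV$ with twist $\phi$.
\begin{enumerate}
\item[(i)] With suitable normalizations, $\exp(\sum_jj\phi_jq_j)\,\tau_\cW(q)\to\tau_\cV(q)$, uniformly for bounded $q$ holomorphic in $|\xi|<2r$.
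\item[(ii)] Suppose also that $\operatorname{ord}\cW=\operatorname{ord}\cV$. Let $\sigma_0,\sigma_1,\sigma_2$ be the least degrees of polynomials in $\cV$ in the three classes modulo $3$. Then the degrees of $\cW$ are those of $\cV$ shifted by $N-c$, and $\cW$ has a frame of polynomials
\[
p_l=\xi^{N-c+\sigma_l}\,\ee^{\phi}\bigl(1+O(1/\xi)\bigr),\qquad|\xi|\ge2r,
\]
where the implied constant is uniform along the sequence.
\end{enumerate}
\end{prop}
\begin{proof}
The space $\xi^{-N}\cW$ is a point of the Segal--Wilson Grassmannian of the circle $|\xi|=3r/2$, and $\tau_\cW$ is its tau function. Convergence of frames implies convergence in the Grassmannian. The tau function depends continuously on the point, and multiplying the point by $\ee^{-\phi}$ multiplies it by $\exp(\sum j\phi_jq_j)$ \cite[\S3 and Lemma 3.8]{SW}. This gives (i).

For a polynomial $p\in\cW$ put $\hat p=\xi^{c-N}\ee^{-\phi}p$. Take a sequence of such functions that are $O(\xi^e)$ at infinity and have norm one in $L^2(|\xi|=3r/2)$. The maximum principle bounds them outside this circle. Applied to their coefficients $h$ in the converging frames, it also bounds them in the inner part of the annulus. A subsequence therefore converges to an element of $\cV$ of norm one, which is a polynomial of degree at most $e$.

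Applying this to orthonormal bases shows that the $l$-th degree of $\cV$ is at most $s_l-(N-c)$. By \eqref{ord} and the hypothesis, equality holds for all $l$. Choose $p_l$ monic of degree $N-c+\sigma_l$, such that the coefficients of $\hat p_l$ vanish at all smaller degrees of $\cV$. If the norms of $\hat p_l$ were unbounded, the normalized limit would be a nonzero polynomial in $\cV$ with zero coefficient at every degree of $\cV$. This is impossible, so $\hat p_l$ is bounded. The $p_l$ generate the polynomials of $\cW$ over $\mathbb C[\xi^3]$, and (ii) follows.
\end{proof}

\section{Rogue wave solutions}\label{sol}

\subsection{Seed solution and spectral parameter}
Let $b_1,b_2>0$ be distinct, and put
\[
E=b_1\ee^{\ii\pi/3}+b_2\ee^{-\ii\pi/3},\qquad a_i=\sqrt{2b_i}\,|b_1-b_2|/|E|^2 .
\]
Let $u_i^{[0]}$ be the plane wave solution of \eqref{CFL} with amplitudes $a_i$ and wave numbers $b_i$. The characteristic equation of the Lax pair \cite{LS} is
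\begin{equation}\label{char}
\frac1z=\frac1\kappa\Bigl(2-\sum_{i=1}^2\frac{a_i^2b_i^2}{\kappa+b_i}\Bigr).
\end{equation}
It has a branch point of multiplicity three at $\kappa_0=-b_1b_2/E$, $z_0=-\bar E^2/(2E)$.\footnote{The arXiv version of \cite{LS} prints twice this value of $\kappa_0$. Its examples agree with the value given here.} The map $z(\kappa)$ is real, has degree three and fixes $\infty$. Hence
\[
\frac{z-z_0}{z-\bar z_0}=w^3,\qquad w=\frac{\kappa-\kappa_0}{\kappa-\bar\kappa_0}.
\]
The real $\kappa$-axis is the circle $|w|=1$. Let $w_0,w_1,w_2$ be the values of $w$ at $\kappa=0,-b_1,-b_2$. These are the zeros of $z$, so they have the same cube.

The local coordinate of \cite{LS} is $\epsilon=\ii\sqrt3\,w(1-w^3)^{-1/3}$. Since $\epsilon/w$ is a zero-free function of $w^3$, the coordinates $w$ and $\epsilon$ have the same modules. The phase is
\[
\vartheta=\vartheta_0(x,t)+\sum_{3\nmid j}\chi^{[j]}\epsilon^j,\qquad
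\vartheta_0=\ii\kappa x-\frac{\ii t}{2}\sum_{i=1}^2\frac{a_i^2b_i}{\kappa+b_i}-(\text{its value at }\kappa_0),
\]
where the $\chi^{[j]}$ are the internal parameters. We have $\vartheta_0=X\epsilon+O(|X|\,|\epsilon|^2)$, with
\[
X=X(x,t)=\frac{\ii b_1b_2(b_1-b_2)}{|E|^2}\Bigl(x-\frac{t}{\bar E^2}\Bigr).
\]
As $E^2$ is not real, $X$ is a real-linear isomorphism from the $(x,t)$-plane to $\mathbb C$.

\subsection{The determinant representation and a boundary value problem}
Let $I=I(N_1,N_2)$ and $N=N_1+N_2$, and define $\ell_j$ by \eqref{module} with $\xi=\epsilon$. Let $e_j(\kappa)$ be the coefficient of $\bar\epsilon'^{\,j}$ in $\bar\kappa'\,\ee^{\overline{\vartheta(\epsilon')}}/(\kappa-\bar\kappa')$, where $\kappa'=\kappa(\epsilon')$. The rogue wave of type $(N_1,N_2)$ and order $N$ constructed in \cite{LS} is
\begin{equation}\label{rw}
u_i=u_i^{[0]}\Bigl(\frac{w_i}{w_0}\Bigr)^{N}\frac{\det\mathbf G}{\det\mathbf M},\qquad
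\mathbf M_{j'j}=\ell_j(e_{j'}),\quad \mathbf G_{j'j}=\mathbf M_{j'j}-e_{j'}(0)\,\ell_j\Bigl(\frac{b_i}{\kappa+b_i}\Bigr),
\end{equation}
with $j,j'\in I$. The two progressions in $I$ may carry different internal parameters. Types $(N,0)$ and $(0,N)$ are called $0$-type and $1$-type, and type $(0,0)$ is the plane wave. The weight of the wave is $\nu(I)$.

The common kernel of the $\ell_j$ is the \emph{module of the solution at $(x,t)$}. Moving the point by $(x',t')$ multiplies it by $\ee^{-\vartheta_0(x',t')}$.

Conversely, every module containing a unit arises in this way, at any prescribed point. Indeed, its gap set is some $I(N_1,N_2)$. For the largest element $j$ of each progression, the module is annihilated by a functional of exact order $j$. Such a functional is a multiple of $[\epsilon^j]f\ee^{\vartheta}$ for suitable parameters. Composing it with powers of $\epsilon^3$ gives the others.

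Let $P$ be a frame on $r<|w|<r'\le1$. For $i=1,2$ we seek a function $\psi$, meromorphic in $r<|w|<1/r$, with the following properties.
\begin{enumerate}
\item[(B1)] $\psi-b_i/(\kappa+b_i)$ is holomorphic and vanishes at $\kappa=\infty$.
\item[(B2)] $\psi\in\langle P\rangle$.
\item[(B3)] $\oint_{|w|=s}\psi^\sharp f\,d\kappa/\kappa=0$ for all $f\in\langle P\rangle$, where $r<s<r'$.
\end{enumerate}
When $\psi$ exists, let $F_i(P)$ be its value at $\kappa=0$.

\begin{prop}\label{bvp}
This problem has at most one solution. Moreover:
\begin{enumerate}
\item[(i)] If $D$ is holomorphic in $r<|w|<1/r$ and $DD^\sharp=1$, then $F_i(DP)=F_i(P)D(w_0)/D(w_i)$.
\item[(ii)] If frames $P$ converge to a frame $P_\infty$ and $F_i(P)$ exists, then $F_i(P)\to F_i(P_\infty)$.
\item[(iii)] If $P$ is a frame of the module of \eqref{rw} at $(x,t)$, then $\det\mathbf M\ne0$ and $u_i/u_i^{[0]}=F_i(w^{-N}P)$.
\end{enumerate}
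\end{prop}
\begin{proof}
Let $\psi$ be the difference of two solutions. Apply (B3) with $f=\psi$, and conjugate it to obtain the same identity on $|w|=1/s$. The residue theorem between the two circles gives $|\psi|^2=0$ at $\kappa=0$. Next take $f=\psi/z$. By \eqref{char}, the residues now give $\sum_ia_i^2|\psi|^2_{\kappa=-b_i}=0$. Thus $\psi/z$ is holomorphic and again solves the homogeneous problem. By iteration $\psi/z^j$ is holomorphic for all $j$, so $\psi=0$.

For (i), replace $\psi$ by $D\psi/D(w_i)$.

For (ii), note that (B2) says that $\bP^{-1}(\psi(\omega^lw))_l$ extends holomorphically to $|w|<r'$. With $\varrho=w\kappa'(w)/\kappa$, condition (B3) says that the row $((\varrho\psi^\sharp)(\omega^lw))_l\,\bP$ extends holomorphically and vanishes at $0$. Both conditions pass to limits. By the maximum principle they also bound $(w-w_i)\psi$, on compact subsets of $r<|w|<1/r$, by a constant times $\max_{|w|=s^{\pm1}}|\psi|$. If this maximum were unbounded, normalizing would produce a nonzero homogeneous solution for $P_\infty$. So it is bounded, and every limit of $\psi$ is the unique solution for $P_\infty$.

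For (iii), the $e_j$ are linearly independent rational functions. They have poles only at $\bar\kappa_0$ and vanish at infinity. They satisfy (B3), because the integral is a multiple of $\ell_j(f)$. The function $b_i/(\kappa+b_i)$ satisfies (B3) by Cauchy's theorem. A left null vector of $\mathbf M$ would therefore give a nonzero homogeneous solution, so $\det\mathbf M\neq0$. Hence there is a unique $\psi=b_i/(\kappa+b_i)-\sum c_je_j$ satisfying (B2). Its value at $\kappa=0$ is $\det\mathbf G/\det\mathbf M$, by the formula for a rank-one update. Now apply (i) with $D=w^{-N}$.
\end{proof}

\section{The rogue wave patterns}\label{pat}

\subsection{Compactness at large order}
Consider a sequence of modules $\cW$ of codimension $N\ge1$, stable under $\cD+\Phi$, where $\Phi$ is holomorphic in $|\xi|<1$. We make the following hypothesis.

\smallskip
\noindent(H) There are numbers $\Lambda$ with $\Lambda/N\to\infty$ and $\Phi/\Lambda\to\Phi_\infty$, where $\Phi_\infty$ has a zero of order $m'$ at $0$ and $3\nmid m'$. For some fixed polynomial $g(\xi^3)$ without zeros in $|\xi|<1$, the functions $g\Phi/\Lambda$ are continuous and uniformly bounded on $|\xi|\le1$.
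\smallskip

\begin{prop}\label{compact}
Assume (H). There is $r>0$ such that each of the following holds along a subsequence.
\begin{enumerate}
\item[(a)] The unitary frames satisfy $\xi^{c-N}\ee^{\phi^\sharp-\phi}P\to v$ on $r<|\xi|<2r$, where $v$ is a frame of a module $\cV$ of codimension $c$.
\item[(b)] The modules $\cW$ converge to a module $\cV$ with twist $\phi$. If they are invariant under $\xi\mapsto\ee^{2\pi\ii/m}\xi$, then $\cV$ can be taken invariant too.
\end{enumerate}
The pair $(\phi,\cV)$ may differ in (a) and (b). In both cases $\phi$ is holomorphic in $|\xi|>r$, and $|\phi|\le CN/|\xi|$ for $|\xi|\ge3r/2$. The module $\cV$ contains a unit and is stable under multiplication by $\Phi_\infty$, so its gap set satisfies \eqref{core}. In particular $\cV=\cO$ if $m'=1$.
\end{prop}
\begin{proof}
\emph{Step 1: the connection is bounded.} Stability gives $\cD P+\Phi P=PA(\xi^3)$, with $A$ holomorphic in the unit disc. With $\boldsymbol\Phi=\operatorname{diag}(\Phi(\omega^l\xi))$, this reads
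\begin{equation}\label{A}
A=\bP^{-1}\boldsymbol\Phi\,\bP+\bP^{-1}\cD\bP .
\end{equation}
On the unit circle, $\bP$ is unitary and the last term is $O(N)$ by Proposition \ref{unitary}. By the maximum principle, $gA/\Lambda$ is bounded in the disc. Let $\varepsilon_j$ denote the $j$-th elementary symmetric function of the eigenvalues. The same principle gives
\begin{equation}\label{eig}
\varepsilon_j(A)-\varepsilon_j(\boldsymbol\Phi)=O(N\Lambda^{j-1}),\qquad j=1,2,3,
\end{equation}
on compact subsets of the disc. So $A/\Lambda\to A_\infty$ along a subsequence, and $A_\infty(\xi^3)$ has eigenvalues $\Phi_\infty(\omega^l\xi)$.

Choose $r<1/4$ so that $|\Phi_\infty/(a\xi^{m'})-1|\le1/10$ on $|\xi|\le4r$, for some constant $a$. The three eigenvalues are then distinct for $0<|\xi|\le4r$. Take a nonzero row of the adjugate of $A_\infty-\Phi_\infty$ and divide out its common zeros. This gives a holomorphic row $v$ without zeros such that $vA_\infty=\Phi_\infty v$. The matrix $\mathbf v$ is invertible for $\xi\ne0$. So $\langle v\rangle$ is a module, which contains a unit and is stable under $\Phi_\infty$. Let $c$ be its codimension.

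\emph{Step 2: the frame follows the eigenvector.} Write $P=y\mathbf v$ with $y=(y_0,y_1,y_2)$. On $r/2\le|\xi|\le3r$,
\[
\cD y=\Lambda\,y\,\bigl(\operatorname{diag}(0,\mu_1,\mu_2)+o(1)\bigr),\qquad \mu_l=\Phi_\infty(\omega^l\xi)-\Phi_\infty(\xi).
\]
Put $Y=|y_1|^2+|y_2|^2$. Suppose that $Y\ge\alpha|y_0|^2$ at a point $\xi_*$ with $r\le|\xi_*|\le2r$, where $\alpha>0$ is fixed. Choose $\theta$ with $\ee^{\ii\theta}a\xi_*^{m'}<0$, and follow the path $\xi_*\exp(\ee^{\ii\theta}s)$. We have $\re(1-\omega^{lm'})=3/2$ for $l=1,2$. Hence there are fixed $c_1,s_1>0$ with $\re(\ee^{\ii\theta}\mu_l)\ge c_1$ for $0\le s\le s_1$.

As long as $Y\ge\alpha|y_0|^2$, we get $dY/ds\ge c_1\Lambda Y$ and $d|y_0|^2/ds\le o(\Lambda)Y$. So this inequality persists, and $Y$ grows by a factor $\ee^{c_1s_1\Lambda}$. But $\log|y|=O(N)$ by Proposition \ref{unitary}, and $\Lambda/N\to\infty$. This contradiction shows that
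\begin{equation}\label{wkb}
P=\gamma\,(v+o(1))\qquad\text{on } r\le|\xi|\le2r,
\end{equation}
where $\gamma=y_0$ is holomorphic and has no zeros.

\emph{Step 3: removing the scalar factor.} Let $H$ be harmonic in $r<|\xi|<1$ with boundary values $\log|P|$. It vanishes on the unit circle and is $O(N)$. Therefore
\begin{equation}\label{G}
H=a'\log|\xi|+\re(G-G^\sharp),\qquad G=\sum_{j\ge1}G_j\xi^{-j},\qquad|G_j|\le C_1Nr^j,
\end{equation}
where $C_1$ depends only on $r$.

Let $Q$ be the first column of $\bP^{-1}$, so that $PQ=1$. Then $|Q|=1$ on the unit circle, and $|Q|\le C/|P|$ on $|\xi|=r$ by \eqref{wkb}. The functions $\log|P|$ and $\log|Q|$ are subharmonic, so $\log|P|\le H$ and $\log|Q|\le C-H$. Hence $\log|\gamma|-H$ is bounded on $r\le|\xi|\le2r$.

Write $\gamma=\xi^n\exp(G-G^\sharp+\beta)$, where $n$ is the winding number of $\gamma$. Comparing means over two circles shows that $n-a'$ is bounded, and so $\re\beta$ is bounded. After multiplying $P$ by a constant of modulus one, we may assume that $\beta$ converges. Let $\beta_-$ be the negative part of its Laurent series, and put $\phi=G+\beta_-$. Then $\xi^{-n}\ee^{\phi^\sharp-\phi}P$ converges to $v$ times a zero-free function holomorphic in $|\xi|<2r$. We absorb this function into $v$. The winding numbers of the determinants give $n=N-c$. This proves (a).

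\emph{Step 4: proof of (b).} Consider the polynomials $q=\sum_{1\le j<3N}q_j\xi^j$ with $|q_j|\le C_1Nr^j$. They form a compact convex set. For each such $q$, form the function $G$ in \eqref{G} from the unitary frame of $\ee^q\cW$. Send $q$ to the Taylor polynomial of $-G^\sharp$ of degree less than $3N$. This is a continuous map of the set into itself, so it has a fixed point $q$ by Brouwer's theorem.

Since $\cD q=O(N)$, the modules $\ee^q\cW$ satisfy (H) with the same $\Phi_\infty$. Apply Steps 1--3 to them, with unitary frames $P$. We have $\ee^{q+G^\sharp}=1+O(\xi^{3N})$, so $\ee^{G^\sharp}P$ is a frame of $\cW$. As $\phi-G$ converges, $\xi^{c-N}\ee^{-\phi}\ee^{G^\sharp}P$ converges to $v$ times a zero-free holomorphic function. This is the required convergence.

In the invariant case, use only polynomials $q$ in $\xi^m$. Then $|P|$ and $G$ are invariant. Hence so is $\ee^{b}\cV$, where $b=\lim(\phi-G)$. Since $\cV$ contains a unit, the function $\exp(b(\ee^{2\pi\ii/m}\xi)-b(\xi))$ extends holomorphically to the disc. It is also holomorphic outside, with value $1$ at infinity, so it equals $1$. Thus $\cV$ is invariant.
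\end{proof}

\subsection{The splitting into waves of bounded order}
From now on $u$ is the $k$-type rogue wave of order $N$, and $I$ is its index set. We fix an integer $J\ge m$ and assume that $\chi^{[j]}=0$ for $j>J$.

\begin{thm}[Splitting]\label{split}
For all $L,\delta>0$ there is $K=K(b_1,b_2,m,J,L,\delta)$, independent of $N$, with the following property. Suppose that
\[
|\chi^{[m]}|\ge KN,\qquad |\chi^{[j]}|\le N\quad\text{for } j=1\text{ and for }j>m .
\]
The parameters $\chi^{[2]},\dots,\chi^{[m-1]}$ are arbitrary. Then on every disc of radius $L$ in the $(x,t)$-plane,
\begin{equation}\label{local}
|u_i-\ee^{\ii\alpha_i}\tilde u_i|<\delta,\qquad i=1,2.
\end{equation}
Here $\alpha_1,\alpha_2$ are real constants and $\tilde u$ is a rogue wave \eqref{rw}, all depending on the disc. The wave $\tilde u$ has order at most $m-1$ and weight at most $(m^2-1)/3$.
\end{thm}
\begin{proof}
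Otherwise there is a sequence of counterexamples with $|\chi^{[m]}|/N\to\infty$, on discs with centres $(x_0,t_0)$. Let $\cW$ be the module at the centre. Take
\[
\xi=w,\qquad\Phi=\cD\vartheta,\qquad\Lambda=\max\{|x_0|,|t_0|,\max_j|\chi^{[j]}|\},\qquad g=(1-w^3)^{J+2}(w_0^3-w^3)^2 .
\]
The factor $g$ cancels the singularities of $\Phi$ on the unit circle. Along a subsequence all parameters divided by $\Lambda$ converge. If the limit of $(x_0,t_0)/\Lambda$ is nonzero, then $\Phi_\infty$ has a simple zero. If not, its order is the least $j$ with $\lim\chi^{[j]}/\Lambda\ne0$. This $j$ is at most $m$ and is not a multiple of $3$. So (H) holds with $m'\le m$.

Apply Proposition \ref{compact}(a), and put $S=w^{c-N}\ee^{\phi^\sharp-\phi}P$. By Proposition \ref{bvp}(i) and (iii), at the point $(x_0+x',t_0+t')$ we have
\begin{equation}\label{phase}
\frac{u_i}{u_i^{[0]}}=\ee^{\ii\alpha_i}F_i\bigl(w^{-c}\ee^{-\vartheta_0(x',t')}S\bigr),\qquad\alpha_i=2\im\bigl(\phi(w_0)-\phi(w_i)\bigr).
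\end{equation}
By Proposition \ref{bvp}(ii), the last factor tends to $F_i(w^{-c}\ee^{-\vartheta_0(x',t')}v)$, uniformly for bounded $(x',t')$. This limit is $\tilde u_i/u_i^{[0]}$ for the rogue wave whose module at $(x_0,t_0)$ is $\cV$. By \eqref{core}, $\tilde u$ has the stated order and weight, which is a contradiction.
\end{proof}

The threshold $N$ cannot be lowered. When the parameters are $O(N)$, the background just outside the pattern is modulated on a bounded length scale.

\begin{prop}\label{optimal}
For each $C_0$ there is $L$ such that the conclusion of Theorem \ref{split}, with $\delta=a_1/4$, fails whenever $N\ge L$ and $|\chi^{[j]}|\le C_0N$ for all $j$.
\end{prop}
\begin{proof}
Otherwise the conclusion holds along a sequence with $N\ge L\to\infty$. Put $T=L^{1/3}$, and consider the segment $X=sTN\ee^{\ii\theta}$, $1\le s\le2$, with $\theta$ fixed. For any sequence of points on these segments, (H) holds in the variable $w$ with $\Lambda=TN$ and $m'=1$. So $\cV=\cO$, and \eqref{phase} gives
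\[
u_1/u_1^{[0]}=\ee^{\ii\alpha_1}(1+o(1)).
\]

We first check that $\alpha_1$ can be chosen continuously along the segment. The matrices $\mathbf S$ are unitary on the circle. By the maximum principle and reflection, they converge on all of $r<|w|<1/r$. The limit is a unitary frame of $\cO$, so $\sum_lS_l^\sharp\cD S_l\to1$. Hence
\[
\sum_lP_l^\sharp\cD P_l=N+1+\cD(\phi-\phi^\sharp)+o(1).
\]
The left side depends only on the point $(x,t)$, and does so continuously. It determines $\phi$, and thus $\alpha_1$, up to $o(1)$.

Next we compute $\phi$. By \eqref{A}, near $|w|=3r/2$ the matrix $A$ has an eigenvalue
\[
\lambda=\Phi+N+\cD(\phi-\phi^\sharp)+O(1),
\]
and its other eigenvalues are $\lambda(\omega w)$ and $\lambda(\omega^2w)$. The eigenvalues of $A(0)$ are the least orders of vanishing of $\cW$ modulo $3$, namely $0,1,3N+2$ or $0,2,3N+1$. By the Schwarz lemma, the error in \eqref{eig} is therefore $O(N^j+N\Lambda^{j-1}|w|^3)$. Rouch\'e's theorem then shows that $\lambda$ is holomorphic in $C/T\le|w|\le2r$, with $\lambda-\Phi=O(N)$ there. Its Laurent coefficients satisfy
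\[
\lambda_{-j}=O\bigl(N(C/T)^j\bigr),\qquad\lambda_j=O(\Lambda r^{-j})\quad(j\ge1),\qquad\lambda_1=\ii\sqrt3X+O(N).
\]
The constant terms of $\operatorname{tr}A$ and $\operatorname{tr}A^2$ give $\lambda_0=N+1$ and $3\sum_{j\in\mathbb Z}\lambda_j\lambda_{-j}=9N^2+O(N)$. Thus $\lambda_1\lambda_{-1}=N^2(1+o(1))$, and on the unit circle
\[
\phi=-\frac{N^2}{\ii\sqrt3\,Xw}+o(N/T).
\]
For a suitable $\theta$, it follows that $\arg(u_1/u_1^{[0]})$ changes by at least a constant times $N/T$ along the segment.

On the other hand, cut the segment into $O(TN/L)$ pieces of length at most $L$. On each piece $|u_1|=a_1+o(1)$ and \eqref{local} holds. So $\tilde u_1/u_1^{[0]}$ is a rational function of bounded degree without zeros or poles on the piece, and its argument changes by $O(1)$. The same is then true for $u_1/u_1^{[0]}$. The total change is $O(TN/L)=O(N/T^2)$, which is a contradiction.
\end{proof}

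\subsection{The asymptotics of the outer region}
We first determine the scale of the roots.

\begin{prop}\label{roots}
There are constants $c_m,C_m>0$, independent of $N$, such that every nonzero root of $W_N^{[k,m]}$ satisfies
\[
c_mN^{-1/m}\le|\zeta|\le C_mN^{1-1/m}.
\]
Moreover, every disc of radius $c_mN^{-1/m}$ contains at most $(m^2-1)/3$ roots, counted with multiplicity.
\end{prop}
\begin{proof}
Take $\cW=\cW(I,\zeta\epsilon+\epsilon^m)$ and $\epsilon=\rho\xi$. Then $\Phi=\zeta\rho\xi+m\rho^m\xi^m$, and $\tau_\cW(s\xi)$ is a multiple of $W_N^{[k,m]}(\zeta+s/\rho)$. We use Propositions \ref{compact}(b) and \ref{tau}(i), with $g=1$.

If $|\zeta|/N^{1-1/m}\to\infty$, take $\rho=N^{1/m}$ and $\Lambda=|\zeta|\rho$. Then $m'=1$ and $\tau_\cV$ is a nonzero constant. So $\zeta$ is eventually not a root, which proves the upper bound.

If $\zeta=O(N^{1-1/m})$ and $\rho/N^{1/m}\to\infty$, then (H) holds with $\Lambda=\rho^m$ and $\Phi_\infty=m\xi^m$. The polynomial $\tau_\cV(s\xi)$ has degree at most $(m^2-1)/3$. By Hurwitz's theorem, a disc of radius $1/\rho$ about $\zeta$ eventually contains at most this many roots. Since $1/\rho$ can be any sequence that is $o(N^{-1/m})$, the last assertion follows.

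For $\zeta=0$, the limit $\cV$ can also be taken invariant under $\xi\mapsto\ee^{2\pi\ii/m}\xi$. Being stable under $\xi^m$, it is then spanned by monomials, and $\tau_\cV(s\xi)$ is a power of $s$. So there is eventually no root of modulus $1/\rho$. This proves the lower bound.
\end{proof}

For the rest of the section assume that $|\chi^{[j]}|\le J$ for $j\ne m$. Put
\[
\eta^m=\chi^{[m]},\qquad d=|\eta|N^{-1/m},\qquad R_i=u_i^{(0,1)}/u_i^{[0]},
\]
where $u^{(0,1)}$ is the first-order rogue wave, of type $(0,1)$, with zero parameter. The predicted positions are the points $X=\eta\zeta$, where $\zeta$ is a root of $W_N^{[k,m]}$. They satisfy $|X|\le C_mNd$. The condition $|\chi^{[m]}|/N^{m+1}\to\infty$ is equivalent to $d/N\to\infty$.

\begin{prop}[Outer region]\label{outer}
Let $d/N\to\infty$, and fix $\delta>0$.
\begin{enumerate}
\item[(a)] If $|X-\eta\zeta|\ge\delta d$ for every root $\zeta$, then $u_i/u_i^{[0]}\to1$.
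\item[(b)] Let $\zeta$ be a simple root with no other root within distance $2\delta N^{-1/m}$. There is a point $(x_\zeta,t_\zeta)$ with $X(x_\zeta,t_\zeta)=\eta\zeta+o(d)$ such that
\[
u_i/u_i^{[0]}-R_i(x-x_\zeta,t-t_\zeta)\to0\qquad\text{uniformly for }|X-\eta\zeta|\le\delta d .
\]
\end{enumerate}
\end{prop}
\begin{proof}
We apply Proposition \ref{compact}(b) in the variable $\xi=\epsilon/\rho$, with $g=1$ and $N\rho\to0$. The twist is $O(N\rho/\epsilon)$, so it tends to zero on any fixed annulus in $w$.

(a) If $|X|/(Nd)\to\infty$, take $\rho=1/d$ and $\Lambda=|X|\rho$. Then $m'=1$, and the module of the solution converges to $\cO$.

If $X=O(Nd)$, take $\rho=T/d$, where $T\to\infty$ so slowly that $T^2N/d\to0$. The model module
\[
\cW^0(X)=\cW(I,X\epsilon+\chi^{[m]}\epsilon^m)
\]
satisfies (H) with $\Lambda=NT^m$ and $m'=m$. The zeros of its tau function along $q=s\xi$ are the points $s=\rho(\eta\zeta-X)$, and they tend to infinity. By Hurwitz's theorem $\tau_\cV(s\xi)$ is constant, so $\cV=\cO$. The true phase differs from the model phase by $O(|X|\rho^2+\rho)=o(1)$ on $|\xi|\le1$. So the module of the solution also converges to $\cO$.

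In both cases Proposition \ref{tau}(ii) gives a frame $\epsilon^{N+l}(1+o(1))$, $l=0,1,2$, on a fixed annulus in $w$. Proposition \ref{bvp} now gives $u_i/u_i^{[0]}\to1$.

(b) Apply the same argument to $\cW^0(\eta\zeta)$. The only zero of $\tau_\cV(s\xi)$ is now a simple zero at $s=0$. So $\cV=\{f:f'(0)=0\}$, which is the module of $u^{(0,1)}$ at the origin.

At the point $X=\eta\zeta+s/\rho$, $|s|\le1$, the true phase exceeds the model phase by $q=s\xi+o(1)$. By Proposition \ref{tau}(i), $\tau_{\cW^0(\eta\zeta)}(q)$ times a continuous zero-free factor tends to $s$, uniformly. By the winding number, it vanishes somewhere in $|s|<1$. Let $(x_\zeta,t_\zeta)$ be such a zero nearest to $X=\eta\zeta$. Its distance from that point is $o(d)$, so we may slow down $T$ until this distance is $o(1/\rho)$. The module of the solution at $(x_\zeta,t_\zeta)$ then converges to $\cV$, and both have order $1$ in the sense of \eqref{ord}. By Proposition \ref{tau}(ii) it has a frame
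\begin{equation}\label{ref}
\epsilon^{N-c+\sigma_l}\,\ee^{\phi}\bigl(1+O(\rho/\epsilon)\bigr),\qquad|\epsilon|\ge2r\rho,
\end{equation}
where $(\epsilon^{\sigma_l})$ is a frame of $\cV$.

Now take a sequence of points with $|X-\eta\zeta|\le\delta d$, at distance $\Delta$ from $(x_\zeta,t_\zeta)$. There are three cases.

If $\Delta$ is bounded, multiply \eqref{ref} by $\ee^{-\vartheta_0(x-x_\zeta,t-t_\zeta)}$ and apply Proposition \ref{bvp} on a fixed annulus. This gives the claim.

If $\Delta/d$ is bounded below, then $u_i/u_i^{[0]}\to1$ by (a).

If $\Delta\to\infty$ and $\Delta=o(d)$, slow down $T$ so that $\rho\Delta\to0$, and use the variable $\xi'=\Delta\epsilon$. By \eqref{ref}, the module at $(x,t)$ converges with twist $\phi$ to $\ee^{-s\xi'}\cV$, for some $s\neq0$. This limit has order $0$, because $\cV$ is spanned by monomials and so $\tau_\cV(s\xi')\ne0$. Proposition \ref{tau}(ii) gives a frame $\epsilon^{N+l}\ee^\phi(1+O(1/(\Delta\epsilon)))$, and again $u_i/u_i^{[0]}\to1$.

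In the last two cases also $R_i\to1$, by the argument of the third case with $\phi=0$.
\end{proof}

\subsection{The asymptotics of the inner region}
In each residue class modulo $m$, replace the elements of $I$ by the same number of smallest nonnegative integers of that class. Call the result $I^{(m)}$, and let $a$ be the least nonnegative integer missing from it. Put
\[
I^{\rm in}=\{j-a:\ j\in I^{(m)},\ j>a\}.
\]
This is the passage to the $m$-core. The proof below shows that $I^{\rm in}$ is the gap set of a module containing a unit. Let $u^{\rm in}$ be the rogue wave with index set $I^{\rm in}$ and parameters $\chi^{[j]}$, $j\ne m$.

\begin{prop}[Inner region]\label{inner}
If $d/N\to\infty$, then $u_i-u_i^{\rm in}\to0$ uniformly for $|X|\le c_md/2$.
\end{prop}
\begin{proof}
The module $\cW^0(0)$ splits according to exponents modulo $m$. Put $y=\epsilon^m$. In each class the conditions have the form $[y^j]\,h(y)\ee^{\chi^{[m]}y}=0$. For a polynomial $h$, the left side is $(\chi^{[m]})^j/j!$ times a polynomial in $j$ of degree $\deg h$. So the degrees of the polynomials in $\cW^0(0)$ form the complement of $I^{(m)}$.

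Take $\rho=T/d$ as before. By the proof of Proposition \ref{roots}, $\cW^0(0)$ converges to a module $\cV$ spanned by monomials. The nonzero roots escape to infinity in the variable $s$, so Hurwitz's theorem gives $\operatorname{ord}\cW^0(0)=\operatorname{ord}\cV$. Proposition \ref{tau}(ii) now shows that $\cV=\cW(I^{\rm in},0)$, and that $\cW^0(0)$ has a frame \eqref{ref}.

The module of the solution at $(x,t)$ is $\cW^0(0)$ multiplied by $\exp(-\vartheta_0(x,t)-\sum_{j\ne m}\chi^{[j]}\epsilon^j)$. The three cases in the proof of Proposition \ref{outer}(b) therefore apply, with $\Delta$ the distance from the origin. In the second case, Proposition \ref{roots} keeps the point away from the nonzero roots.
\end{proof}

We now combine the two regions and show that the threshold is optimal.

\begin{thm}[Rogue wave patterns]\label{pattern}
For each $\delta>0$ there is $K=K(b_1,b_2,m,J,\delta)$, independent of $N$, such that the following hold whenever $|\chi^{[m]}|\ge KN^{m+1}$.
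\begin{enumerate}
\item[(a)] If $|X-\eta\zeta|\ge\delta d$ for all roots $\zeta$ of $W_N^{[k,m]}$, then $|u_i-u_i^{[0]}|<\delta$.
\item[(b)] Let $\zeta$ be a simple root with no other root within distance $2\delta N^{-1/m}$. The disc $|X-\eta\zeta|\le\delta d$ contains a point $(x_\zeta,t_\zeta)$ such that $|u_i-u_i^{[0]}R_i(x-x_\zeta,t-t_\zeta)|<\delta$ on the whole disc.
\item[(c)] If $|X|\le c_md/2$, then $|u_i-u_i^{\rm in}|<\delta$.
\end{enumerate}
For $m=2$ and $\delta<c_2/2$, part (b) applies to every root.

Conversely, suppose that $N\to\infty$ and $0<|\chi^{[m]}|=o(N^{m+1})$. Then there are points with $\min_\zeta|X-\eta\zeta|/d\to\infty$ at which $u_1/u_1^{[0]}\to-1$. In particular, (a) fails for small $\delta$.
\end{thm}
\begin{proof}
Parts (a)--(c) follow from Propositions \ref{outer} and \ref{inner} by contradiction. The statement about $m=2$ follows from Proposition \ref{roots}, since $(m^2-1)/3=1$.

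For the converse, let $\nu=\nu(I)\asymp N^2$. Take $X=-\nu/\alpha$, where $\alpha\ne0$ is a constant chosen below. Since $d=o(N)$, the predicted positions are $o(N^2)$, and so $\min_\zeta|X-\eta\zeta|/d\to\infty$.

Put $\epsilon=\rho\xi$ with $\rho=T/N$, where $T\to\infty$ so slowly that $T^2=o(N)$ and $\chi^{[m]}\rho^m=o(N)$. Then
\[
\Phi=X\rho\,\xi+o(N)\qquad\text{on }|\xi|\le1 .
\]
So (H) holds with $\Lambda=|X|\rho\asymp TN$ and $m'=1$. The module $\cW$ of the solution converges to $\cO$ with some twist $\phi$.

The determinant $\tau_\cW(0)$ is weighted homogeneous of degree $\nu$ in the Taylor coefficients of $\vartheta$. Hence $\partial_s\log\tau_\cW(s\Phi)=\nu$ at $s=0$. Differentiating Proposition \ref{tau}(i) along $q=s\Phi/\Lambda$ gives
\[
\sum_jj\phi_j\Phi_j=-\nu+o(\Lambda).
\]
Since $\phi=O(N/\xi)$, the left side is $\phi_1X\rho+o(N^2)$. Thus $\phi_1\rho\to\alpha$. As $N\rho^2\to0$, we obtain $\phi\to\alpha/\epsilon$ on a fixed annulus.

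By Proposition \ref{tau}(ii), $\epsilon^{-N}\cW$ has frames tending to $\ee^{\alpha/\epsilon}(1,\epsilon,\epsilon^2)$. This frame spans $D\cO$, where $D=\exp(\alpha'/w-\bar\alpha'w)$ and $\alpha'=\alpha/(\ii\sqrt3)$. Proposition \ref{bvp} gives
\[
u_1/u_1^{[0]}\to\exp\bigl(2\ii\im(\alpha'(\bar w_0-\bar w_1))\bigr).
\]
As $w_0\ne w_1$, we can choose $\alpha$ so that this limit is $-1$.
\end{proof}

\subsection{Examples}
\begin{enumerate}
\item For $m=2$, the only local profiles in Theorem \ref{split} are the plane wave and the translates of the first-order wave. They appear once $|\chi^{[2]}|\gg N$. Once $|\chi^{[2]}|\gg N^3$, parts (a) and (b) of Theorem \ref{pattern} describe the whole plane, with one first-order wave for each of the $N(N+1-k)$ roots.
\item For $m=4$, the gaps of the semigroup generated by $3$ and $4$ are $1,2,5$. The possible local profiles have types $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ and $(2,1)$, with weights $0,1,2,2,5$. No other type is needed, however large $N$ is.
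\item For $m=5$, $k=0$ and $N=3$, we have $I=\{2,5,8\}$, $I^{(5)}=\{0,2,3\}$ and $I^{\rm in}=\{1,2\}$. The inner wave has type $(1,1)$, in agreement with the example in \cite{LS}.
\end{enumerate}

\section{Conclusion}
The Okamoto patterns of the CFL equations form in two stages. For $|\chi^{[m]}|\gg N$, the solution is locally a wave of bounded order, with phases that may vary across the pattern. For $|\chi^{[m]}|\gg N^{m+1}$, the background is undisturbed away from the roots of $W_N^{[k,m]}$, and the description of \cite{LS} holds uniformly in the order. Both powers of $N$ are optimal.

Two questions remain. The first is to find explicit rates of convergence. The second concerns $m\ge4$, where we have not excluded nonzero roots that are multiple or closer together than any fixed multiple of $N^{-1/m}$. Proposition \ref{roots} bounds the size of such a cluster, and Theorem \ref{split} bounds the order of the waves near it. We do not determine which of these waves occur.

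\end{document}
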